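\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Remark}[Thm]{Remark}
\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\bu}{\bar u}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator*{\osc}{osc}

\title{Regularity without iteration for quasi-linear elliptic equations
with $L\log^m L$ coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} Equations of $n$-Laplace type are considered in a bounded domain of $\bR^n$, with lower order coefficients in $L\log^mL$, $m>n-1$. A short proof is given of the local $L^\infty$ bound, the Harnack inequality and the continuity theorem of Edward, Hudson and Leckband. All three are read off from one approximate maximum principle, applied on a well chosen sphere. Neither iteration nor the Moser-Trudinger inequality is needed. The resulting modulus of continuity is improved, and its exponent is sharp for $m\le n$.

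\section{Introduction}

Let $D\subset\bR^n$ be a bounded domain, $n\ge2$, and write $u_x$ for the gradient of $u$. We consider the equation
\begin{equation}\label{pde}
{\rm div}\,\cA(x,u,u_x)=\cB(x,u,u_x)
\end{equation}
under Serrin's structure conditions
\begin{equation}\label{structure}
\begin{aligned}
|\cA(x,u,p)|&\le a|p|^{n-1}+b|u|^{n-1}+e,\\
|\cB(x,u,p)|&\le c|p|^{n-1}+d|u|^{n-1}+f,\\
p\cdot\cA(x,u,p)&\ge |p|^n-d|u|^n-g.
\end{aligned}
\end{equation}
Here $a>0$ is a constant and $b,\dots,g\ge0$ are functions on $D$. A weak solution is a function $u\in W^{1,n}(D)$ such that
\begin{equation}\label{weak}
\int_D \phi_x\cdot\cA(x,u,u_x)+\phi\,\cB(x,u,u_x)\,dx=0\qquad\text{for all }\phi\in C_0^\infty(D).
\end{equation}
For coefficients in suitable Lebesgue spaces, the local regularity theory is due to Serrin \cite{S}, building on Moser \cite{Mo}. Edward, Hudson and Leckband \cite{EHL} extended it to $L\log^mL$ with $m>n-1$, by a Moser iteration in exponential Orlicz spaces, and showed that this range of $m$ is sharp. For continuity results on $n$-harmonic equations with rough right-hand sides, see \cite{IO}, \cite{JKY}, \cite{ACS}. For Harnack inequalities under Kato-type conditions, see \cite{BM} and the works discussed in \cite{LS}. The purpose of this paper is to prove the theorems of \cite{EHL} by a much shorter route.

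Fix $0<r<1$, and put $m=(n-1)/r$ and $n'=n/(n-1)$. The space $L\log^mL(D)$ has the norm
$$\|h\|_{(N)}=\inf\Big\{\lambda>0:\int_DN(|h|/\lambda)\,dx\le1\Big\},\qquad N(t)=\int_0^t\log^m(1+\tau)\,d\tau .$$
As in \cite{EHL}, we assume
\begin{equation}\label{coeff}
b^{n'},\ c^n,\ d,\ e^{n'},\ f,\ g\in L\log^mL(D),
\end{equation}
and set
\begin{equation}\label{k}
k=\big(\|e^{n'}\|_{(N)}^{1/n'}+\|f\|_{(N)}\big)^{1/(n-1)}+\|g\|_{(N)}^{1/n}.
\end{equation}
Balls $B_R$ and spheres $S_R=\partial B_R$ have a common, arbitrary center, and $\|\cdot\|_{p,R}$ is the norm of $L^p(B_R)$. The symbols $\sup$, $\inf$ and $\osc=\sup-\inf$ are meant in the essential sense, using surface measure on spheres. The large constants $C$ and the small constants $R_0,R_1$ depend only on $n,r,a$ and an upper bound for $\|b^{n'}\|_{(N)}$, $\|c^n\|_{(N)}$, $\|d\|_{(N)}$.

In the three theorems below, $u$ is a weak solution of \eqref{pde}, and \eqref{structure} and \eqref{coeff} hold.

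\begin{Thm}\label{bounded}
If $R\le1$ and $\overline{B_{2R}}\subset D$, then
$$\|u\|_{\infty,R}+\|u_x\|_{n,R}\le C\big(R^{-1}\|u\|_{n,2R}+k\big).$$
\end{Thm}

Theorem 3.1 of \cite{EHL}, the precise form of their Theorem 1.1, bounds these two terms by $CR^{-1/(1-r)}$ and $CR^{-1}$ times $\|u\|_{E_{nr},2R}+k$, respectively. Here $\|u\|_{E_{nr},2R}$ is the Luxemburg functional of $\exp(t^{n/m})-1$ on $B_{2R}$. Since $m>1$, we have $t^n\le C(\exp(t^{n/m})-1)$, and so $\|u\|_{n,2R}\le C\|u\|_{E_{nr},2R}$. Thus Theorem \ref{bounded} contains both bounds.

\begin{Thm}\label{harnack}
If $u\ge0$, $R\le R_0$ and $\overline{B_{3R}}\subset D$, then
$$\sup_{B_R}u\le C\big(\inf_{B_R}u+k\big).$$
\end{Thm}

This is Theorem 1.2 of \cite{EHL}, with $B_{3R}$ in place of $B_{8R}$. As the constants do not depend on $D$, the norms in \eqref{k} may be taken over any subdomain containing $\overline{B_{3R}}$.

\begin{Thm}\label{continuous}
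The solution $u$ has a representative that is continuous in $D$. If $R\le R_0$, $\overline{B_R(x_0)}\subset D$ and $0<|x-x_0|<R^2$, then
$$|u(x)-u(x_0)|\le C\big(R^{-1}\|u\|_{n,R}+k\big)\,\big|\log|x-x_0|\big|^{-\gamma},\qquad \gamma=\frac{\min\{1,\,m-n+1\}}{n}.$$
\end{Thm}

For fixed $R$ the bound is uniform in $x_0$. Theorems 1.4 and 5.2 of \cite{EHL} give exponents below $(1-r)/n$, and they follow because $m-n+1=m(1-r)>1-r$. Whether solutions must be H\"older continuous is left open in \cite{EHL}.

\begin{Remark}\label{sharp}
For every $m>n-1$ there are solutions that are not H\"older continuous. For $n-1<m\le n$, the exponent $\gamma$ cannot be increased.
\end{Remark}

Our strategy is classical when there are no lower order terms. Solutions then obey the maximum and minimum principles, so they are controlled by their values on spheres, where $W^{1,n}$ embeds in the continuous functions. This idea goes back to Lebesgue in the plane; see \cite{Ge}, \cite{Ma} for higher dimensions. The closest earlier argument is Granlund's \cite{Gr}, which proves Harnack's inequality in this way for extremals of $\int F(x,u_x)\,dx$ with $F$ comparable to $|u_x|^n$. Under \eqref{structure} the maximum principle fails. Our point is that it holds up to a small relative error (Proposition \ref{max}), and that this suffices for all three theorems. To prove it we use Stampacchia's truncations \cite{St} and the differential inequality of \cite[Ch.~2, \S5]{LU}, measuring level sets with the coefficients as a weight. The substitution $|u|+k$ comes from \cite{S}, and the logarithmic test function from \cite{Mo}, \cite{S}.

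Apart from basic facts about Sobolev functions, we quote only two textbook inequalities, \eqref{riesz} and \eqref{morrey}. No result of \cite{EHL} is used.

Section 2 contains three lemmas and the example for Remark \ref{sharp}. The maximum principle and Theorem \ref{bounded} are proved in Section 3, Theorem \ref{harnack} in Section 4, and Theorem \ref{continuous} in Section 5.

\section{Preliminaries and simplifications}

\subsection{About the coefficients}

We may assume $k>0$. Otherwise $e=f=g=0$, and we can use any positive number for $k$ and let it tend to zero at the end. Set
$$\bu=|u|+k,\qquad V=(b+k^{1-n}e)^{n'}+c^n+d+k^{1-n}f+k^{-n}g,\qquad d\mu=V\,dx .$$
By \eqref{k}, $\|V\|_{(N)}\le C$. With $P=|u_x|+V^{1/n}\bu$, and with $\cA,\cB$ evaluated at $(x,u,u_x)$, conditions \eqref{structure} give
\begin{equation}\label{reduced}
|\cA|\le(a+1)P^{n-1},\qquad |\cB|\le V^{1/n}P^{n-1},\qquad u_x\cdot\cA\ge2^{1-n}P^n-2V\bu^n .
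\end{equation}
Hypothesis \eqref{coeff} enters only through the next lemma. The choice of a free parameter in its proof is in the spirit of Hedberg \cite{H}.

\begin{Lemma}\label{weight}
Let $B=B_R\subset D$ with $R\le1/2$.

A) $\mu(B)\le C|\log R|^{-m}$.

B) If $v\in W_0^{1,n}(B)$ and $E\subset B$ is measurable, then
$$\int_E|v|^n\,d\mu\le C\mu(E)^{1-r}\int_B|v_x|^n\,dx .$$
\end{Lemma}

\begin{proof}
Put $\ell(x)=\log(1/|x|)$ for $0<|x|<1$. Since $\log(1+\tau)\ge\ell(x)$ when $\tau\ge|x|^{-1}$, we have $N(t)\ge(t-|x|^{-1})\ell(x)^m$ for all $t\ge0$. Hence, with $\lambda=1+\|V\|_{(N)}$,
\begin{equation}\label{logpot}
\int_B\ell(x-y)^m\,d\mu(x)\le\lambda\int_DN(V/\lambda)\,dx+\lambda\int_{|x|<1}\frac{\ell(x)^m}{|x|}\,dx\le C,\qquad y\in B.
\end{equation}
Taking $y$ to be the center of $B$ gives part A.

For part B we may assume $\mu(E)>0$ and, by density and Fatou's lemma, $v\in C_0^\infty(B)$. Then \cite[Lemma 7.14]{GT}
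\begin{equation}\label{riesz}
|v(x)|\le C\int_B|v_x(y)|\,|x-y|^{1-n}\,dy .
\end{equation}
Let $T>0$. Because $r<1$,
$$\int_{|y|<1}|y|^{-n}(T+\ell(y))^{-1/r}\,dy=C\int_0^\infty(T+s)^{-1/r}\,ds=CT^{1-1/r}.$$
So H\"older's inequality in \eqref{riesz} yields
$$|v(x)|^n\le CT^{n-1-m}\int_B|v_x(y)|^n\,(T+\ell(x-y))^m\,dy .$$
Integrating over $E$ and using \eqref{logpot},
$$\int_E|v|^n\,d\mu\le CT^{n-1-m}\big(T^m\mu(E)+1\big)\int_B|v_x|^n\,dx .$$
Now take $T^m=1/\mu(E)$.
\end{proof}

\subsection{Two standard lemmas}

The first lemma is Caccioppoli's inequality, in a form that covers our three test functions.

\begin{Lemma}\label{energy}
Let $B$ be a ball of radius less than $1/2$ with $\overline B\subset D$. Let $F$ be monotone, Lipschitz and piecewise $C^1$, let $\eta\ge0$ be smooth on $\overline B$, and suppose $\eta^nF(u)\in W_0^{1,n}(B)$. If a measurable function $h\ge\bu$ satisfies $|F(u)|\le h|F'(u)|$ in $B$, then
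$$\int_B|F'(u)|\,\eta^n|u_x|^n\,dx\le C\int_B|F'(u)|\,h^n\big(|\eta_x|^n+V\eta^n\big)\,dx .$$
\end{Lemma}

\begin{proof}
Lemma \ref{weight}B, applied on a slightly larger ball to $\bu$ times a cutoff function, shows that $P\in L^n(B)$. By \eqref{reduced} and Lemma \ref{weight}B again,
$$\int_B|\phi_x||\cA|+|\phi||\cB|\,dx\le C\|P\|_{L^n(B)}^{n-1}\|\phi_x\|_{L^n(B)},\qquad\phi\in W_0^{1,n}(B).$$
So \eqref{weak} extends to all such $\phi$. We may assume $F'\ge0$. With $\phi=\eta^nF(u)$, \eqref{reduced} gives
$$\int_BF'(u)(\eta P)^n\,dx\le C\int_BF'(u)\Big[V(\eta h)^n+(\eta P)^{n-1}h\big(|\eta_x|+V^{1/n}\eta\big)\Big]dx .$$
The left side is finite, so Young's inequality and $|u_x|\le P$ finish the proof.
\end{proof}

The second is the oscillation lemma on spheres.

\begin{Lemma}\label{spheres}
Let $w\in W^{1,n}(B_R)$.

A) $\displaystyle\int_0^R\big(\osc_{S_\rho}w\big)^n\,\frac{d\rho}\rho\le C\|w_x\|_{n,R}^n$.

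B) $\displaystyle\int_{R/2}^R\sup_{S_\rho}|w|^n\,\frac{d\rho}\rho\le C\big(\|w_x\|_{n,R}^n+R^{-n}\|w\|_{n,R}^n\big)$.

C) For almost every $\rho<R$, $w$ is essentially bounded on $S_\rho$, and $(w-t)_+\in W_0^{1,n}(B_\rho)$ for all $t\ge\sup_{S_\rho}w$.
\end{Lemma}

\begin{proof}
Since $n>\dim S_\rho$, Morrey's inequality on the unit sphere and scaling give, for smooth $w$,
\begin{equation}\label{morrey}
\big(\osc_{S_\rho}w\big)^n\le C\rho\int_{S_\rho}|w_x|^n,\qquad
\sup_{S_\rho}|w|^n\le C\rho\int_{S_\rho}\big(|w_x|^n+\rho^{-n}|w|^n\big).
\end{equation}
In general, choose smooth $w_j$ with $\sum_j\|w_j-w\|^n_{W^{1,n}(B_R)}<\infty$. For almost every $\rho$, Fubini's theorem gives $w_j\to w$ and $(w_j)_x\to w_x$ in $L^n(S_\rho)$, so $w_j$ converges uniformly on $S_\rho$ by \eqref{morrey}. Thus \eqref{morrey} holds for $w$, and integration gives A and B. If $t>\sup_{S_\rho}w$, then $(w_j-t)_+$ vanishes near $S_\rho$ for large $j$. Letting $j\to\infty$, and then decreasing $t$, gives C.
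\end{proof}

\subsection{Proof of Remark \ref{sharp}}

Let $D=B_{1/3}(0)$, fix any $\alpha>(m-n+1)/n$, and let $u=\ell^{-\alpha}$, with $u(0)=0$. Then $|u_x|=\alpha|x|^{-1}\ell^{-\alpha-1}$, so $u\in W^{1,n}(D)$ and
$$\int_D|u_x|^n\log^m(1+|u_x|^n)\,dx\le C_\alpha\int_1^\infty s^{m-n(\alpha+1)}\,ds<\infty .$$
Put $G=|u_x|^{n-2}u_x$. Then $u$ solves \eqref{pde} with $\cA=n(|p|^{n-2}p-G(x))$ and $\cB=0$. By Young's inequality, \eqref{structure} holds with $a=n$, $e=n|G|$, $g=(n-1)|G|^{n'}$ and $b=c=d=f=0$. Since $|G|^{n'}=|u_x|^n$, \eqref{coeff} holds too. But $|u(x)-u(0)|=|\log|x||^{-\alpha}$, which proves both claims. \hfill$\Box$

\section{$L^\infty$ bound}

We begin with the approximate maximum principle. Write
$$M_+(\rho)=\sup_{S_\rho}u,\qquad M_-(\rho)=\inf_{S_\rho}u .$$

\begin{Prop}\label{max}
There are $C$ and $R_1\le1/4$ with the following property. For almost every $\rho\le R_1$ with $\overline{B_\rho}\subset D$,
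\begin{equation}\label{maxineq}
M_--\ep\,(|M_-|+k)\le u\le M_++\ep\,(|M_+|+k)\quad\text{a.e. in }B_\rho,
\end{equation}
where $M_\pm=M_\pm(\rho)$ and $\ep=C|\log\rho|^{-(m-n+1)/n}\le1/2$.
\end{Prop}

\begin{proof}
Conditions \eqref{weak} and \eqref{reduced} are unchanged if $u,\cA,\cB$ all change sign, so it suffices to prove the upper bound. Take $\rho$ as in Lemma \ref{spheres}C, and put $B=B_\rho$, $M=M_+$, $\kappa=|M|+k$ and $\delta=(1-r)/n$. Let $E_t=\{x\in B:u>t\}$.

Let $M\le t\le M+\kappa$ and $v=(u-t)_+\in W_0^{1,n}(B)$. Apply Lemma \ref{energy} with $F(u)=v$, $\eta=1$ and $h=\bu+v$. On $E_t$ we have $h\le2v+|t|+k\le2(v+\kappa)$. So, by Lemma \ref{weight}B,
$$\int_B|v_x|^n\,dx\le C\int_{E_t}(v+\kappa)^n\,d\mu\le C\mu(B)^{1-r}\int_B|v_x|^n\,dx+C\kappa^n\mu(E_t).$$
If $R_1$ is small, Lemma \ref{weight}A lets us absorb the first term on the right:
\begin{equation}\label{level}
\int_B|v_x|^n\,dx\le C\kappa^n\mu(E_t).
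\end{equation}
By H\"older's inequality, Lemma \ref{weight}B with $E=E_t$, and \eqref{level},
\begin{equation}\label{ode}
y(t):=\int_B(u-t)_+\,d\mu\le\mu(E_t)^{1-1/n}\Big(\int_{E_t}v^n\,d\mu\Big)^{1/n}\le\Lambda\,\mu(E_t)^{1+\delta},\qquad\Lambda=C\kappa .
\end{equation}

Set $t_*=M+(1+1/\delta)\Lambda\mu(B)^\delta$. Since $m\delta=(m-n+1)/n$, Lemma \ref{weight}A gives $t_*\le M+\ep\kappa$ with $\ep$ of the stated form, and $\ep\le1/2$ if $R_1$ is small. Suppose $y(t_*)>0$. The function $y(t)=\int_t^\infty\mu(E_s)\,ds$ is Lipschitz and nonincreasing, with $y'=-\mu(E_t)$ a.e. So $Y=(y/\Lambda)^{\delta/(1+\delta)}$ is Lipschitz on $[M,t_*]$, and \eqref{ode} gives
$$Y(M)\le\mu(B)^\delta,\qquad Y'\le-\frac{\delta}{(1+\delta)\Lambda}\quad\text{a.e.}$$
Then $Y(t_*)\le0$, a contradiction. Hence $y(t_*)=0$, that is, $\mu(E_{t_*})=0$. By \eqref{level}, the function $(u-t_*)_+\in W_0^{1,n}(B)$ has zero gradient, so $u\le t_*$ a.e.\ in $B$.
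\end{proof}

From now on $R_0\le R_1/2\le1/8$. Each radius $\rho$ below is selected by averaging in Lemma \ref{spheres}. It can thus be taken from a set of positive measure, and we always take it so that \eqref{maxineq} holds.

\begin{proof}[Proof of Theorem \ref{bounded}]
Suppose first that $R\le R_0$, and put $J=R^{-1}\|u\|_{n,2R}+k$. Choose $0\le\eta\in C_0^\infty(B_{2R})$ with $\eta=1$ on $B_{3R/2}$ and $|\eta_x|\le C/R$. Apply Lemma \ref{energy} with $F(u)=u$ and $h=\bu$, and then Lemma \ref{weight}B to $\eta\bu$:
$$\int|\eta u_x|^n\,dx\le C\int|\eta_x\bu|^n\,dx+C\mu(B_{2R})^{1-r}\int\big(|\eta u_x|^n+|\eta_x\bu|^n\big)\,dx .$$
If $R_0$ is small, absorption gives $\|u_x\|_{n,3R/2}\le CJ$. By Lemma \ref{spheres}B there is $\rho\in(R,3R/2)$ with $|M_\pm(\rho)|\le CJ$. Now \eqref{maxineq} gives $\|u\|_{\infty,R}\le CJ$.

If $R_0<R\le1$, cover $B_R$ by at most $C$ balls of radius $R_0/2$ centered in $B_R$. Their doubles lie in $B_{2R}$, and we add the estimates just obtained.
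\end{proof}

\section{Harnack inequality}

\begin{proof}[Proof of Theorem \ref{harnack}]
Here $\bu=u+k$. Choose $0\le\eta\in C_0^\infty(B_{3R})$ with $\eta=1$ on $B_{2R}$ and $|\eta_x|\le C/R$. The function $F(u)=(u+k)^{1-n}$ is Lipschitz for $u\ge0$. Lemma \ref{energy} with $h=\bu$ and Lemma \ref{weight}A give
$$\int_{B_{2R}}|(\log\bu)_x|^n\,dx\le C\int|\eta_x|^n\,dx+C\mu(B_{3R})\le C .$$
By Lemma \ref{spheres}A there is $\rho\in(R,2R)$ with $\osc_{S_\rho}\log\bu\le C$, that is, $M_++k\le C(M_-+k)$. Since $M_\pm\ge0$ and $\ep\le1/2$, \eqref{maxineq} gives
$$\tfrac12(M_-+k)\le u+k\le\tfrac32(M_++k)\quad\text{a.e. in }B_\rho .$$
Hence $\sup_{B_R}u+k\le3C(\inf_{B_R}u+k)$.
\end{proof}

\section{Continuity}

\begin{proof}[Proof of Theorem \ref{continuous}]
Center all balls at $x_0$, and put $J=R^{-1}\|u\|_{n,R}+k$. By Theorem \ref{bounded},
$$\|u\|_{\infty,R/2}+\|u_x\|_{n,R/2}\le CJ .$$
Let $0<s\le R^2$. Since $R\le1/8$, we have $s^{2/3}\le R/2$. The interval $(s,s^{2/3})$ has measure $\frac13|\log s|$ with respect to $d\rho/\rho$. So by Lemma \ref{spheres}A it contains a $\rho$ with
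$$M_+(\rho)-M_-(\rho)\le CJ|\log s|^{-1/n},\qquad |M_\pm(\rho)|\le CJ .$$
As $|\log\rho|\ge\frac23|\log s|$, \eqref{maxineq} gives
\begin{equation}\label{oscbound}
\osc_{B_s}u\le CJ\big(|\log s|^{-1/n}+|\log s|^{-(m-n+1)/n}\big)\le CJ|\log s|^{-\gamma}.
\end{equation}

In particular, at every $x_0\in D$ the numbers $\sup_{B_s(x_0)}u$ and $\inf_{B_s(x_0)}u$ have a common limit as $s\to0$. This limit equals $u(x_0)$ at Lebesgue points, and we take it as the value of $u$ everywhere. Every value of this representative in an open ball lies between the essential infimum and supremum over that ball. So it is continuous, and the stated estimate follows on letting $s$ decrease to $|x-x_0|$ in \eqref{oscbound}.
\end{proof}

\begin{thebibliography}{EHL}

\bibitem[ACS]{ACS} A. Alberico, A. Cianchi and C. Sbordone, Continuity properties of solutions to the $p$-Laplace system, Adv. Calc. Var. 10 (2017), 1--24.

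\bibitem[BM]{BM} M. Biroli and S. Marchi, Harnack inequality for the Schr\"odinger problem relative to strongly local Riemannian $p$-homogeneous forms with a potential in the Kato class, Bound. Value Probl. 2007, Article ID 24806.

\bibitem[EHL]{EHL} J. Edward, S. Hudson and M. Leckband, Regularity of solutions of quasi-linear elliptic equations with $L\log^mL$ coefficients, J. Differential Equations 268 (2020), 5491--5515; arXiv:1911.08622.

\bibitem[Ge]{Ge} F. W. Gehring, Rings and quasiconformal mappings in space, Trans. Amer. Math. Soc. 103 (1962), 353--393.

\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem[Gr]{Gr} S. Granlund, Harnack's inequality in the borderline case, Ann. Acad. Sci. Fenn. Ser. A I Math. 5 (1980), 159--163.

\bibitem[H]{H} L. I. Hedberg, On certain convolution inequalities, Proc. Amer. Math. Soc. 36 (1972), 505--510.

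\bibitem[IO]{IO} T. Iwaniec and J. Onninen, Continuity estimates for $n$-harmonic equations, Indiana Univ. Math. J. 56 (2007), 805--824.

\bibitem[JKY]{JKY} R. Jiang, P. Koskela and D. Yang, Continuity of solutions to $n$-harmonic equations, Manuscripta Math. 139 (2012), 237--248.

\bibitem[LU]{LU} O. A. Ladyzhenskaya and N. N. Ural'tseva, {\it Linear and Quasilinear Elliptic Equations}, Academic Press, 1968.

\bibitem[LS]{LS} V. Liskevich and I. I. Skrypnik, Harnack inequality and continuity of solutions to quasi-linear degenerate parabolic equations with coefficients from Kato-type classes, arXiv:0908.0276.

\bibitem[Ma]{Ma} J. J. Manfredi, Weakly monotone functions, J. Geom. Anal. 4 (1994), 393--402.

\bibitem[Mo]{Mo} J. Moser, On Harnack's theorem for elliptic differential equations, Comm. Pure Appl. Math. 14 (1961), 577--591.

\bibitem[S]{S} J. Serrin, Local behavior of solutions of quasi-linear equations, Acta Math. 111 (1964), 247--302.

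\bibitem[St]{St} G. Stampacchia, Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus, Ann. Inst. Fourier 15 (1965), 189--258.

\end{thebibliography}
\end{document}
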